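\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[paper=a4paper]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lo}{{\lambda_0}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\diamant}{\medskip\begin{center}$\diamond$\end{center}\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\title{Generic homoclinic tangencies without non-resonance conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

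\begin{document}

\begin{abstract}
We prove that in every holomorphic family of two-dimensional diffeomorphisms, a non-persistent homoclinic tangency is accumulated by quadratic tangencies of the same saddle which unfold with positive speed. More precisely, a tangency of multiplicity $m$ breaks up into exactly $m$ generic ones. This removes the non-resonance hypothesis from a theorem of Dujardin. The method also removes the eigenvalue hypothesis from Takens' theorem on real-analytic families, so both results now cover area-preserving maps. For persistent tangencies, we find the exact condition on the multipliers which forces generic tangencies to appear. This answers a question of Dujardin.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most of the theory of homoclinic bifurcations on surfaces starts from a \emph{generic} tangency, that is, a quadratic one which unfolds with positive speed (see~\cite{PT}). In a prescribed analytic family there is no room for perturbation, and the tangencies provided by topological or complex-analytic arguments, such as those of~\cite{DL}, may be arbitrarily degenerate. One has to find generic tangencies inside the given family.

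Takens~\cite{T} did this for real-analytic families in which a tangency is topologically unavoidable, under a non-degeneracy assumption on the multipliers $u_\la, s_\la$ of the saddle. (For an earlier study of degenerate analytic tangencies, see Robinson~\cite{R}.) Dujardin~\cite{D} treated holomorphic families, assuming that no relation $u_\la^as_\la^b=1$, with $a,b$ positive integers, holds identically. For dissipative polynomial automorphisms of $\C^2$ he bypassed this assumption by moving to another saddle. Among the families left out are all the area-preserving ones, where $u_\la s_\la\equiv1$ at every periodic point.

\diamant

Our main result is that no assumption on the multipliers is needed. Let $(f_\la)_{\la\in\Lambda}$ be a holomorphic family of injective holomorphic maps $\Omega\to\C^2$, where $\Omega\subset\C^2$ is open and $\Lambda$ is a complex manifold. Let $p_\la$ be a saddle periodic point depending holomorphically on $\la$. A \emph{stable disk} is a local holomorphic family of disks $\Delta^s_\la$ sent into $W^s_\loc(p_\la)$ by a fixed iterate of $f_\la$. Unstable disks are defined in the same way.

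Suppose that $\Delta^s_\lo$ and $\Delta^u_\lo$ meet at $\tau$. Restricting a reduced equation of $\Delta^u_\la$ to $\Delta^s_\la$, parameterized by a variable $y$, gives the \emph{splitting function} $\varphi(\la,y)$. We speak of a \emph{homoclinic tangency} when $\varphi(\lo,\cdot)$ vanishes at $\tau$ to some order $k$ with $2\le k<\infty$. As in~\cite{D}, the order is finite; Remark~\ref{rmk:infinite} shows that this is necessary. For $\la$ near $\lo$, the function $\varphi(\la,\cdot)$ has $k$ zeros near $\tau$. The tangency
\begin{itemize}
\item \emph{splits} if, for some $\la$ arbitrarily close to $\lo$, these zeros are not all equal;
\item is \emph{non-persistent} if, for some $\la$ arbitrarily close to $\lo$, they are all distinct;
\item is \emph{generic} if $k=2$ and $d_\la\varphi\neq0$ at $(\lo,\tau)$.
\end{itemize}
When $\dim\Lambda=1$, a splitting tangency has a \emph{multiplicity} $m\geq1$ (see Lemma~\ref{lem:count}). For a non-persistent tangency it is the intersection number of $\set{\varphi=0}$ and $\set{\partial_y\varphi=0}$, as in~\cite{D}.

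\begin{mthm}\label{thm:main}
Assume that $p_\lo$ has a homoclinic tangency which is non-persistent or, more generally, which splits. Then $\lo$ is a limit of parameters at which $p_\la$ has a generic homoclinic tangency.

More precisely, suppose that $\dim\Lambda=1$ and that the tangency between $\Delta^s$ and $\Delta^u$ at $(\lo,\tau)$ has multiplicity $m$. Then there are stable disks $\Gamma_n\to\Delta^s$ such that $\Gamma_n$ and $\Delta^u$ have exactly $m$ tangencies in a fixed neighborhood of $(\lo,\tau)$. All of them are generic, and they tend to $(\lo,\tau)$ as $n\to\infty$.
\end{mthm}

Here is the idea of the proof, when $f$ is the linear map $(ux,sy)$ near $p$ and $\Delta^u$ is the graph $x=\varphi(\la,y)$. A stable disk $x=\alpha+\beta y+\cdots$ pulls back to $x=\alpha u^{-n}+\beta(s/u)^ny+\cdots$. This is so close to a line that a degenerate tangency with it can only occur near an inflection point of $\Delta^u$. The inflection points form a curve with finitely many branches, along each of which $\abs{\partial_y\varphi}\sim c\abs\varphi^q$. So degenerate tangencies for infinitely many $n$ force
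\[
\abs{s/u}=\abs u^{-q}\qquad\text{and}\qquad\abs\beta=c\abs\alpha^q .
\]
The proof in~\cite{D} rules out a relation of the first kind. We rule out the second, by taking $\beta$ very large.

The comparison of these exponential rates and the use of several slopes $\beta$ go back to Takens~\cite{T}. The existence of almost tangent homoclinic intersections was observed in~\cite[\S3.4]{D}. What we add is a slope estimate which remains valid at a resonance (Proposition~\ref{prop:slope}) and an argument which needs no higher order estimates. In particular we use neither smooth linearization nor an induction on the order of tangency.

For polynomial automorphisms we obtain the following statement. In contrast with the corresponding corollary of~\cite{D}, the Jacobian is arbitrary and the saddles can be prescribed.

\begin{mcor}\label{cor:henon}
Let $(f_\la)$ be a holomorphic family of polynomial automorphisms of $\C^2$ of dynamical degree $d\ge2$, with a non-persistent homoclinic or heteroclinic tangency at $\lo$. Let $q,q'$ be any saddles of $f_\lo$, distinct or not. Then $W^u(q_\la)$ and $W^s(q'_\la)$ have a generic tangency for some $\la$ arbitrarily close to $\lo$.
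\end{mcor}

\diamant

There remain the tangencies which do not split. The second main theorem of~\cite{D} states that a substantial family of polynomial automorphisms with a persistent tangency is not weakly stable, provided that $\ln\abs{u_\la}/\ln\abs{s_\la}$ is non-constant. Its proof is global. Dujardin asked whether the same condition creates non-persistent tangencies in an arbitrary local family, and suggested adapting the mechanism of Gavrilov and Shil'nikov~\cite{GS}. The answer is yes, and the exact condition is the following weaker one:
\begin{itemize}
\item[(M)] \emph{the map $\la\mapsto(u_\la,s_\la)$ is non-constant, and for at least one $\la$ the numbers $u_\la$ and $s_\la$ generate a dense subgroup of $\C^*$.}
\end{itemize}

\begin{mthm}\label{thm:persistent}
Let $\Lambda$ be connected. If the multipliers of $p_\la$ satisfy \textup{(M)}, in particular if $\ln\abs{u_\la}/\ln\abs{s_\la}$ is non-constant, then every parameter at which $p_\la$ has a homoclinic tangency, persistent or not, is a limit of parameters at which it has a generic one.

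Conversely, let $u,s$ be holomorphic functions on $\Lambda$, with $0<\abs s<1<\abs u$, which do not satisfy \textup{(M)}. Then near any $\lo\in\Lambda$ they are the multipliers of a saddle, in some family $f_\la:\Omega\to\C^2$, which has a persistent quadratic homoclinic tangency and no non-persistent one.
\end{mthm}

Tangencies are persistent in weakly stable families~\cite[Prop.~4.14]{DL}, so this contains the theorem of~\cite{D} just quoted. The examples for the converse are only locally defined. We do not claim that (M) is necessary for polynomial automorphisms.

\diamant

Theorem~\ref{thm:main} controls \emph{all} the complex tangencies with $\Gamma_n$, so its proof applies to real parameters too. This gives a version of Takens' theorem with no condition on the eigenvalues.

\begin{mthm}\label{thm:real}
Let $(f_\la)_{\la\in[\la_-,\la_+]}$ be a real-analytic family of diffeomorphisms of a real surface, with a saddle $p_\la$. Let $\sigma^s_\la\subset W^s(p_\la)\setminus\set{p_\la}$ and $\sigma^u_\la\subset W^u(p_\la)\setminus\set{p_\la}$ be compact arcs, varying continuously along these manifolds, neither of which ever contains an endpoint of the other. Let $N_-$ be the number of their intersections at $\la_-$, counted with multiplicity, and let $N_+$ be the number of their crossings (intersections of odd multiplicity) at $\la_+$.

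If $N_-<N_+$, then $p_\la$ has a generic real homoclinic tangency for some $\la\in(\la_-,\la_+)$.
\end{mthm}

The basic example is a pair of arcs which are disjoint at $\la_-$ and cross at $\la_+$.

\subsection*{Outline}
Section~\ref{sec:prelim} contains the facts on germs of functions that we need, and Section~\ref{sec:local} the local dynamics near the saddle. Theorem~\ref{thm:main} and Corollary~\ref{cor:henon} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:persistent} in Section~\ref{sec:persistent}, and Theorem~\ref{thm:real} in Section~\ref{sec:real}.

\subsection*{Notation and conventions}
We write $\D$ for the unit disk and $\B=\D^2$. Passing to an iterate, we assume that $p_\la$ is fixed. We often drop $\la$ from the notation. The subscript $y$ denotes a partial derivative, as in $\varphi_y$ and $\varphi_{yy}$. A \emph{unit} is a non-vanishing holomorphic function.

\section{Preliminary lemmas on splitting functions}\label{sec:prelim}

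In this section $\varphi(\la,y)$ is a holomorphic germ at $z_*=(0,y_*)\in\C^2$, and $\varphi(0,\cdot)$ vanishes at $y_*$ to order $k$, with $2\le k<\infty$.

\subsection{Non-vanishing perturbations}
A closed bidisk $P=\set{\abs\la\le\e,\ \abs{y-y_*}\le\delta}$ is \emph{adapted} if
\begin{itemize}
\item $\varphi\ne0$ on $P\cap\set{\abs{y-y_*}=\delta}$, and $z_*$ is the only zero of $\varphi$ in $P\cap\set{\la=0}$;
\item near every other zero in $P$, $\varphi$ is a unit times $(y-y(\la))^j$, for some $j\geq1$ and some holomorphic function $y(\la)$.
\end{itemize}
By Weierstrass preparation there are arbitrarily small adapted bidisks. The next lemma can be seen as a version with parameters of~\cite[Lem.~6.4]{BLS}.

\begin{lem}\label{lem:count}
There is an integer $m\ge0$ with the following property. Let $P$ be adapted, let $U\supset P$ be an open bidisk, and let $g$ be a unit on $U$ with $\sup_U\abs g$ small enough. Then the system
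\begin{equation}\label{eq:system}
\varphi=g,\qquad\varphi_y=g_y
\end{equation}
has $m$ solutions in $P$, counted with multiplicity. They tend to $z_*$ as $\sup_U\abs g\to0$. At each of them, $\la\ne0$ and $\partial_\la(\varphi-g)\ne0$.

Moreover, $m\ge1$ if and only if the tangency splits. If it is non-persistent, $m$ is the intersection number of $\set{\varphi=0}$ and $\set{\varphi_y=0}$ at $z_*$.
\end{lem}

\begin{proof}
Harnack's inequality for the positive pluriharmonic function $-\ln\abs g$ gives
\begin{equation}\label{eq:harnack}
\abs{dg}\le C\abs g\ln(1/\abs g)\quad\text{on }P,
\end{equation}
with $C=C(P,U)$. Consider solutions $z_n$ for a sequence of units $g_n\to0$, and let $z$ be a cluster point, so that $\varphi(z)=0$. If $z\ne z_*$, then $\abs{\varphi_y}\ge c\abs\varphi^{1-1/k}$ near $z$, with $c>0$, since $P$ is adapted. As $\varphi(z_n)=g_n(z_n)$ is non-zero and tends to $0$, this contradicts~\eqref{eq:harnack}. Hence $z_n\to z_*$.

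The same lower bound holds near $z_*$ on the line $\la=0$, so $z_n$ is off this line for large $n$. By \L ojasiewicz's gradient inequality~\cite{L}, there are $c>0$ and $\vartheta<1$ such that $\abs{d\varphi}\ge c\abs\varphi^\vartheta$ near $z_*$. Comparing with~\eqref{eq:harnack}, we get $d(\varphi-g_n)\neq0$ at $z_n$ for large $n$, that is, $\partial_\la(\varphi-g_n)\ne0$.

For small $\eta$, the units with $\abs g<\eta$ on $U$ form a connected set (interpolate their logarithms), and for none of them does~\eqref{eq:system} have a solution on $\partial P$. So the solution sets are finite, and their total multiplicity $m$ does not depend on $g$. Taking $g$ constant shows that it does not depend on $P$ or $U$. In the non-persistent case there is no solution on $\partial P$ for $g=0$ either, which gives the last assertion.

Taking $g$ constant also shows that $m=0$ if and only if $\varphi$ vanishes on every branch of $\set{\varphi_y=0}$ at $z_*$. This means that for small $\la$, all $k-1$ critical points of $\varphi(\la,\cdot)$ are zeros. If there are $r$ distinct zeros, they account for exactly $k-r$ critical points. So the condition is $r=1$.
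\end{proof}

\subsection{Almost inflection points}

\begin{lem}\label{lem:nearest}
Let $\psi$ be a holomorphic germ at $z_*$ with $\psi(z_*)=0$ and $\psi(0,\cdot)\not\equiv0$. Let $z_n=(\la_n,y_n)\to z_*$ satisfy $\psi(z_n)\ne0$ and $\psi_y(z_n)=O(\psi(z_n))$. Then for large $n$ there are points $z_n'=(\la_n,y_n')\to z_*$ such that $\psi_y(z_n')=0$ and $\psi/\psi(z_n)\to1$ uniformly on the segment $[z_n,z_n']$.
\end{lem}

\begin{proof}
We have $\psi_y(z_*)=0$, so $\psi_y$ is a unit times a Weierstrass polynomial in $y$ of positive degree. Let $y_n'$ be the root for $\la=\la_n$ which is closest to $y_n$. For every root $t$ and every $y\in[y_n,y_n']$ we have $\abs{y-t}\le2\abs{y_n-t}$. Therefore $\abs{\psi_y}\le C\abs{\psi_y(z_n)}\le C'\abs{\psi(z_n)}$ on $[z_n,z_n']$. The length of this segment tends to $0$, and the result follows by integration.
\end{proof}

\begin{prop}\label{prop:inflection}
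There is a constant $c_\varphi$ with the following property. Let $z_n=(\la_n,y_n)\to z_*$ satisfy $\varphi(z_n)\ne0$ and $\varphi_y(z_n)=O(\varphi(z_n))$.
\begin{enumerate}
\item There is $\sigma>0$ such that $\la_n=O(\abs{\varphi(z_n)}^\sigma)$.
\item If in addition $\varphi_y(z_n)\ne0$ and $\varphi_{yy}(z_n)=O(\varphi_y(z_n))$, then along a subsequence
\[
\abs{\varphi_y(z_n)}\sim c\,\abs{\varphi(z_n)}^q,\qquad\text{where } q>0\text{ and }0<c\le c_\varphi.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma~\ref{lem:nearest} to $\psi=\varphi$. The points $z_n'$ lie on branches of $\set{\varphi_y=0}$ on which $\varphi\not\equiv0$. Parameterizing these finitely many branches shows that $\la=O(\abs\varphi^\sigma)$ on them, for some $\sigma>0$. We conclude since $\varphi(z_n')\sim\varphi(z_n)$.

(2) Apply Lemma~\ref{lem:nearest} to $\psi=\varphi_y$. We get $\varphi_{yy}(z_n')=0$ and $\varphi_y(z_n')\sim\varphi_y(z_n)$. Since $\varphi_y=O(\varphi(z_n))$ on $[z_n,z_n']$, also $\varphi(z_n')\sim\varphi(z_n)$. Along a subsequence the $z_n'$ lie on a single branch of $\set{\varphi_{yy}=0}$ at $z_*$. On this branch $\varphi$ and $\varphi_y$ vanish at $z_*$, but not identically. Their leading terms in a parameterization give $\abs{\varphi_y}\sim c\abs\varphi^q$, where $c,q>0$ depend only on the branch. There are finitely many branches, so $c$ is bounded in terms of $\varphi$.
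\end{proof}

\section{Local dynamics near the saddle}\label{sec:local}

From now on, unless otherwise stated, $\Lambda$ is a small disk and $\lo=0$.

\subsection{Normal forms}
Let $a\ge0$ be the integer such that
\[
\abs{u_0^as_0}\le1<\abs{u_0^{a+1}s_0}.
\]
The form~\eqref{eq:basic} below and the coordinates of \S\ref{subs:cross} are standard tools of the Shil'nikov school (see e.g.~\cite{GTS}). We include the proofs for the reader's convenience.

\begin{lem}\label{lem:normal}
There are local coordinates at $p_\la$, holomorphic in $\la$, in which
\begin{equation}\label{eq:basic}
f(x,y)=\big(ux(1+xyA),\ sy(1+xyB)\big),
\end{equation}
with $A,B$ holomorphic in $(\la,x,y)$. For $\la$ near $0$ we can further arrange that
\begin{equation}\label{eq:refined}
xyA=\kappa(\la)x^ay+x^{a+1}y\widetilde A,
\end{equation}
where $\kappa$ and $\widetilde A$ are holomorphic, and $\kappa\equiv0$ unless $u_0^as_0=1$.
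\end{lem}

\begin{proof}
Straighten the local invariant manifolds and linearize $f$ on each of them. Then $f=(xU,yS)$, with $U(x,0)=u$ and $S(0,y)=s$. Use the new coordinates $(x\,b(y),y\,c(x))$, where
\[
b(y)=\prod_{i\ge0}\frac{U(0,s^iy)}{u},\qquad c(x)=\prod_{i\ge1}\frac{s}{S(u^{-i}x,0)}.
\]
The new $U$ and $S$ are equal to $u$ and $s$ on both axes, which is~\eqref{eq:basic}. If $a=0$, this is also~\eqref{eq:refined}.

Suppose that the first component of $f$ is $ux(1+x^jh(y)+O(x^{j+1}y))$, where $1\le j\le a$ and $h=\sum_{l\ge1}h_ly^l$. Replace $x$ by $x(1+x^jg(y))$, with $g(0)=0$. This preserves the form~\eqref{eq:basic} and changes $h(y)$ into $h(y)+u^jg(sy)-g(y)$. We take
\[
g(y)=\sum_{l\ge1}\frac{h_l}{1-u^js^l}\,y^l,
\]
omitting the term $l=1$ if $j=a$ and $u_0^as_0=1$. Since $\abs{u_0^js_0^l}\le\abs{u_0}^{j-a}\abs{s_0}^{l-1}$, the remaining denominators are bounded away from $0$ for small $\la$. Doing this for $j=1,\dots,a$ yields~\eqref{eq:refined}.
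\end{proof}

After a homothety, we may assume that $A$ and $B$ are defined on $2\B$ and are as small as we wish. For a real family, all these changes of coordinates are real.

\subsection{Long passages}\label{subs:cross}
Only~\eqref{eq:basic} is used in the rest of this section. Fix $\theta_0<1$ such that $\abs{u(1+xyA)}^{-1}$ and $\abs{s(1+xyB)}$ are at most $\theta_0$ on $\overline\B$. Given $(\xi,y)\in\B$, there is a unique orbit $(x_i,y_i)_{0\le i\le n}$ in $\B$ with $y_0=y$ and $x_n=\xi$, and it depends holomorphically on $(\la,\xi,y)$. Indeed, it is the fixed point of the contraction of $\overline\D{}^{2n}$ given by
\[
x_i\mapsto u^{-1}x_{i+1}\big(1+x_iy_iA(x_i,y_i)\big)^{-1},\qquad y_{i+1}\mapsto sy_i\big(1+x_iy_iB(x_i,y_i)\big).
\]
We have $\abs{x_i}\le\theta_0^{n-i}$ and $\abs{y_i}\le\theta_0^i$, so $\abs{x_iy_i}\le\theta_0^n$. Fixing $\theta\in(\theta_0,1)$, we obtain uniformly
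\begin{equation}\label{eq:orbit}
x_i=u^{i-n}\xi\,(1+O(\theta^n)),\qquad y_i=s^iy\,(1+O(\theta^n)).
\end{equation}
Put $X_n(\la,\xi,y)=x_0$ and $Y_n(\la,\xi,y)=y_n$, so that $f^n(X_n,y)=(\xi,Y_n)$. The error terms in~\eqref{eq:orbit} are holomorphic, so their derivatives are $O(\theta^n)$ on compact sets.

A \emph{stable transversal} is a stable disk $\Gamma=\set{x=\gamma(\la,y)}$, defined for $(\la,y)$ near $(0,0)$, with $0<\abs{\gamma(0,0)}<1/2$. Its \emph{foot} is $\alpha(\la)=\gamma(\la,0)$ and its \emph{slope} is $\beta=\gamma_y(0,0)$. Every transverse homoclinic point of $f_0$ provides a stable transversal, by backward iteration.

For $\la$ in a small disk depending on $\Gamma$, for $y\in\D$ and for large $n$, the equation
\begin{equation}\label{eq:xi}
\xi=\gamma(\la,Y_n(\la,\xi,y))
\end{equation}
has a unique solution $\xi_n(\la,y)=\alpha(\la)+O(\theta^n)$ in $\D$. So $f^{-n}(\Gamma)$ contains the stable disk $\Gamma_n=\set{x=\gamma_n(\la,y),\ y\in\D}$, where
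\begin{equation}\label{eq:gamman}
\gamma_n(\la,y)=X_n(\la,\xi_n(\la,y),y)=u^{-n}\alpha(\la)(1+O(\theta^n)).
\end{equation}
In particular $\gamma_n$ is a unit which tends to $0$. Symmetrically, an \emph{unstable transversal} $\Theta$ through $(0,\omega(\la))$ has forward iterates $\Theta_n=\set{y=\omega_n(\la,x),\ x\in\D}$, where $\omega_n=s^n\omega(\la)(1+O(\theta^n))$.

\subsection{Transverse intersections}
By iteration, any homoclinic tangency at $\la=0$ can be put in \emph{standard position}. This means that $T=f^N$ maps $(x_*,0)$ to the tangency point $(0,y_*)$ when $\la=0$, with $0<\abs{x_*},\abs{y_*}<1/2$. Near these two points,
\[
\Delta^u:=T(\set{y=0})=\set{x=\varphi(\la,y)}\quad\text{and}\quad T^{-1}(\set{x=0})=\set{y=\psi(\la,x)}.
\]
The splitting function of $\Gamma_n$ and $\Delta^u$ is then $\varphi-\gamma_n$.

That a complex tangency forces transverse homoclinic points is proved in~\cite[\S3.4]{D}. We need the following more precise form, with $\la=0$ as the central parameter.

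\begin{lem}\label{lem:double}
Let $\set{\Phi=0}$ be an unstable disk and $\set{\Psi=0}$ a stable disk, with reduced equations. Assume that for $\la=0$ the first meets $\set{x=0}$ at $(0,y_*)$ with multiplicity $k$, and the second meets $\set{y=0}$ at $(x_*,0)$ with multiplicity $k'$, where $1\le k,k'<\infty$ and $0<\abs{x_*},\abs{y_*}<1/2$. Then for $\la$ in a small disk $D$ and for large $n$, the system
\begin{equation}\label{eq:double}
\Phi(\la,X_n(\la,\xi,y),y)=0,\qquad\Psi(\la,\xi,Y_n(\la,\xi,y))=0
\end{equation}
has $kk'$ solutions, counted with multiplicity, in a small bidisk $Q$ around $(x_*,y_*)$. They are all simple for $\la=0$, hence for all $\la$ outside a discrete subset of $D$.
\end{lem}

The solutions are the intersections of $\set{\Phi=0}$ with a piece of $f^{-n}(\set{\Psi=0})$, read in the coordinates $(\xi,y)$. Thus simple solutions are transverse homoclinic points, and multiple solutions are non-persistent tangencies.

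\begin{proof}
The system converges to $\Phi(\la,0,y)=\Psi(\la,\xi,0)=0$, which gives the count. Let $\la=0$, so that the solutions tend to $(x_*,y_*)$. By~\eqref{eq:orbit}, $X_n$ is a unit on $Q$ and its derivatives in $(\xi,y)$ are $O(X_n)$. At a solution we have $X_n=o(\Phi_y)$. This is clear if $k=1$. If $k\geq2$, we may take $\Phi=x-\varphi(\la,y)$, and then $X_n=\varphi=o(\varphi_y)$. So the first row of the Jacobian matrix in $(\xi,y)$ is a non-zero multiple of $(o(1),1)$. In the same way the second row is a non-zero multiple of $(1,o(1))$, and the matrix is invertible.
\end{proof}

\begin{lem}\label{lem:large}
If $p_0$ has a homoclinic tangency, there are stable transversals of arbitrarily large slope.
\end{lem}

\begin{proof}
Put the tangency in standard position. Lemma~\ref{lem:double} provides a stable transversal $\Gamma$. For $\la=0$ and large $l$, the disk $\Gamma_l$ meets $\Delta^u$ at points tending to $(0,y_*)$. These intersections are transverse by Lemma~\ref{lem:count}. The germ of $\Gamma_l$ at such a point is mapped by $T^{-1}$ to a stable transversal. As $l\to\infty$ its tangent line tends to that of $T^{-1}(\set{x=0})$ at $(x_*,0)$, which is horizontal. So its slope tends to infinity.
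\end{proof}

\section{Splitting degenerate tangencies}\label{sec:main}

\subsection{The slope estimate}
We now use the refined form~\eqref{eq:refined}. The point of the next statement is that $C_0$ does not depend on the transversal.

\begin{prop}\label{prop:slope}
There is a constant $C_0$ such that for every stable transversal $\Gamma$, with foot $\alpha$ and slope $\beta$, and every $n\ge n_0(\Gamma)$,
\[
\Big|\Big(\frac{u_0}{s_0}\Big)^n\partial_y\gamma_n(\la,y)-b_n\Big|\le C_0\qquad\text{for }\abs\la\le n^{-2},\ \abs y\le3/4,
\]
where $b_n=\beta-n\,\kappa(0)\,\alpha(0)^{a+1}$.
\end{prop}

\begin{proof}
For $\abs\la\le n^{-2}$ and $0\le i\le n$ we have $u^i=u_0^i(1+O(1/n))$ and $s^i=s_0^i(1+O(1/n))$. By~\eqref{eq:refined},
\[
X_n=u^{-n}\xi\prod_{i=0}^{n-1}\big(1+\kappa x_i^ay_i+x_i^{a+1}y_i\widetilde A(x_i,y_i)\big)^{-1}.
\]
By~\eqref{eq:orbit} and the choice of $a$,
\[
\sum_{i<n}\abs{x_i^{a+1}y_i}\le C\abs{s_0}^n\sum_{i<n}\abs{u_0^{a+1}s_0}^{i-n}\le C'\abs{s_0}^n .
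\]
Either $\kappa\equiv0$ or $u_0^as_0=1$, and in both cases $\kappa x_i^ay_i=s_0^n\big(\kappa(0)\xi^ay+O(1/n)\big)$. Hence, uniformly on $\B$,
\[
X_n=u^{-n}\xi\big(1-n\kappa(0)s_0^n\xi^ay+O(\abs{s_0}^n)\big).
\]
The Cauchy estimates give, for $\abs y\le3/4$,
\begin{equation}\label{eq:dX}
\partial_yX_n=(s_0/u_0)^n\big(-n\kappa(0)\xi^{a+1}+O(1)\big).
\end{equation}
Up to this point $\Gamma$ has played no role.

Differentiating~\eqref{eq:xi} and using~\eqref{eq:orbit}, we get
\[
\partial_y\xi_n=\frac{\gamma_y(\la,Y_n)\,\partial_yY_n}{1-\gamma_y(\la,Y_n)\,\partial_\xi Y_n}=s_0^n(\beta+o(1)).
\]
Also $\partial_\xi X_n=u_0^{-n}(1+o(1))$ and $n\xi_n^{a+1}=n\alpha(0)^{a+1}+o(1)$. Insert these estimates in $\partial_y\gamma_n=\partial_\xi X_n\,\partial_y\xi_n+\partial_yX_n$. The result follows, with $C_0$ equal to $1$ plus the implied constant in~\eqref{eq:dX}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
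Consider a tangency in standard position.

\begin{prop}\label{prop:key}
Let $\Gamma$ be a stable transversal whose slope satisfies $\abs\beta>2\max(C_0,c_\varphi)$, and let $P$ be a small adapted bidisk. Then for large $n$, the disks $\Gamma_n$ and $\Delta^u$ have exactly $m$ tangencies in $P$, and all are generic.
\end{prop}

\begin{proof}
By~\eqref{eq:gamman}, Lemma~\ref{lem:count} applies to $g=\gamma_n$. There are $m$ tangencies counted with multiplicity, they tend to $z_*$, and $\partial_\la(\varphi-\gamma_n)\ne0$ at each of them. At a solution, the Jacobian of the system~\eqref{eq:system} is $\partial_\la(\varphi-\gamma_n)\cdot\partial_y^2(\varphi-\gamma_n)$. So it is enough to prove that the tangencies are quadratic.

Suppose not. Then for infinitely many $n$ there are points $z_n=(\la_n,y_n)\to z_*$ at which
\[
\varphi=\gamma_n,\qquad\varphi_y=\partial_y\gamma_n,\qquad\varphi_{yy}=\partial_y^2\gamma_n .
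\]
By~\eqref{eq:gamman} and the Cauchy estimates, $\varphi(z_n)$ is non-zero and exponentially small, and $\varphi_y(z_n)=O(\varphi(z_n))$. By Proposition~\ref{prop:inflection}(1), $\la_n$ is exponentially small. Therefore
\begin{equation}\label{eq:size}
\abs{\varphi(z_n)}\sim\abs{\alpha(0)}\,\abs{u_0}^{-n},
\end{equation}
and Proposition~\ref{prop:slope} applies at $\la_n$.

The sequence $b_n$ either equals $\beta$ or tends to infinity, so $\abs{b_n}\ge\abs\beta>2C_0$ for large $n$. Thus
\[
\tfrac12\abs{b_n}\le\abs{u_0/s_0}^n\,\abs{\partial_y\gamma_n(\la_n,y)}\le2\abs{b_n}\qquad\text{for all }\abs y\le3/4 .
\]
It follows that $\varphi_y(z_n)\ne0$ and, by the Cauchy estimates, that $\varphi_{yy}(z_n)=O(\varphi_y(z_n))$. It also follows that $t_n:=\abs{u_0/s_0}^n\abs{\varphi_y(z_n)}$ satisfies
\begin{equation}\label{eq:tn}
\abs\beta/2\le t_n=O(n).
\end{equation}
On the other hand, Proposition~\ref{prop:inflection}(2) and~\eqref{eq:size} show that along a subsequence
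\[
t_n\sim c\,\abs{\alpha(0)}^qR^n,\qquad\text{where } R=\abs{u_0}^{1-q}/\abs{s_0},\quad q>0,\quad 0<c\le c_\varphi .
\]
By~\eqref{eq:tn} we must have $R=1$. But then $\abs\beta/2\le c\abs{\alpha(0)}^q\le c_\varphi$, a contradiction.
\end{proof}

When $\dim\Lambda=1$, Theorem~\ref{thm:main} follows from Lemma~\ref{lem:large} and Proposition~\ref{prop:key}, since $m\ge1$ by Lemma~\ref{lem:count}. In general, the parameters for which the $k$ zeros of $\varphi(\la,\cdot)$ coincide form a proper analytic subset near $\lo$. We restrict the family to a disk through $\lo$ which is not contained in it. \qed

\subsection{Proof of Corollary~\ref{cor:henon}}
As above we may assume that $\Lambda$ is a disk, and that all the saddles involved are fixed. For any two saddles $p,q$ of $f_\lo$, the manifolds $W^u(p)$ and $W^s(q)$ have a transverse intersection~\cite[\S9]{BLS}. It persists in a neighborhood of $\lo$. Near any parameter of this neighborhood, the argument giving~\eqref{eq:gamman} shows that every stable disk of $p$ is a limit of stable disks of $q$, uniformly in $\la$. The same holds for unstable disks.

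Non-persistent tangencies are isolated solutions of $\varphi=\varphi_y=0$, and generic tangencies are simple solutions. Both kinds survive small perturbations of $\varphi$. Hence $q$ has a non-persistent homoclinic tangency arbitrarily close to $\lo$. By Theorem~\ref{thm:main} it has a generic one. It remains to approximate the corresponding stable disk by stable disks of $q'$. \qed

\section{Persistent tangencies}\label{sec:persistent}

\subsection{Condition (M)}\label{subs:M}
The group generated by $u$ and $s$ fails to be dense in $\C^*$ exactly when it is killed by a character $\chi(z)=\abs z^{it}(z/\abs z)^j$, with $(t,j)\in\R\times\Z$ non-zero. Fix logarithms of $u$ and $s$ on the universal cover of $\Lambda$. The parameters where density fails form the union, over integers $j,l,l'$ with $(j,l)\ne(0,0)$, of the sets
\[
E_{j,l,l'}=\set{t(\la)\ln\abs s+j\arg s=2\pi l'},\qquad\text{where } t(\la)=\frac{2\pi l-j\arg u}{\ln\abs u}.
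\]
Each of them is real-analytic, so it is either nowhere dense or the whole space. By Baire's theorem exactly one of the following holds:
\begin{itemize}
\item[(i)] the group is dense for a dense set of parameters;
\item[(ii)] there is, locally, a continuous family of non-trivial characters $\chi_\la$ such that $\chi_\la(u_\la)=\chi_\la(s_\la)=1$.
\end{itemize}
In case (ii), some $E_{j,l,l'}$ is the whole space and
\[
\frac{\ln\abs s}{\ln\abs u}=\frac{j\log s-2\pi il'}{j\log u-2\pi il}.
\]
This function is real and holomorphic, hence constant. So (M) holds whenever $\ln\abs u/\ln\abs s$ is non-constant. Condition (M) is strictly weaker: take $u$ non-constant and $s=e^{2\pi i\mu}u^{-\nu}$, with $\mu\in\R$, $\nu>0$ and $1,\mu,\nu$ rationally independent.

\subsection{Proof of Theorem~\ref{thm:persistent}, part I: creating tangencies}
Assume (M). Suppose, for a contradiction, that there is a tangency at $\lo$ and no generic tangency in some neighborhood of $\lo$. By Theorem~\ref{thm:main}, no tangency splits in this neighborhood. In particular the given one persists with constant order $k$.

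By \S\ref{subs:M}, after moving $\lo$ slightly and restricting to a disk, we may assume that $\lo=0$, that $u_0$ and $s_0$ generate a dense subgroup, and that $(L(u),L(s))\ne(0,0)$. Here and below
\[
L(g)=g'(0)/g(0).
\]
In standard position we have $\varphi=e(\la,y)(y-y_*(\la))^k$, with $e$ a unit. Writing $T^{-1}=(T_1,T_2)$, we also have $x-\varphi=c(\la,x,y)\,T_2$, with $c$ a unit.

Stable and unstable transversals exist by Lemma~\ref{lem:double}. Fix an unstable transversal $\Theta$, through $(0,\omega(\la))$, and let $\Gamma$ be any stable transversal, with foot $\alpha$. Following the mechanism of~\cite{GS}, we compare $\Gamma_l$ and $T(\Theta_n)$. Their splitting function is
\[
F=\varphi-\gamma_l+c(\la,\gamma_l,y)\,\omega_n\big(\la,T_1(\la,\gamma_l,y)\big).
\]
Put
\[
\rho(\la)=\frac{\alpha(\la)}{c(\la,0,y_*(\la))\,\omega(\la)},\qquad w=\frac{s^nu^l}{\rho},\qquad r_l=\Big(\frac{u^{-l}\alpha(\la)}{e(\la,y_*(\la))}\Big)^{1/k},
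\]
for a holomorphic choice of the root. Substitute $y=y_*(\la)+r_l\zeta$. By~\eqref{eq:gamman}, as $n,l\to\infty$,
\begin{equation}\label{eq:rescaled}
u^lF/\alpha=\zeta^k-1+w+o(1+\abs w),
\end{equation}
uniformly for $\abs\zeta\le2$ and $\la$ in a fixed small disk.

\begin{lem}\label{lem:flat}
If $n_j,l_j\to\infty$ and the corresponding functions $w_j$ satisfy $w_j(0)\to1$, then $L(w_j)\to0$.
\end{lem}

\begin{proof}
Let $h_j=\log w_j$, with $h_j(0)\to0$. The functions $h_j-h_j(0)$ lie in a fixed vector space of dimension at most $3$. If the lemma fails, then along a subsequence $h_j-h_j(0)=M_j(h+o(1))$, where $\inf M_j>0$ and $h\not\equiv0$. Choose a small circle around $0$ on which $h\ne0$. There is $\eta\in(0,1/2)$ such that $\abs{h_j}>\eta$ on this circle for large $j$. So the component $D_j$ of $\set{\abs{h_j}<\eta}$ containing $0$ lies inside the circle.

On $\overline{D_j}$ we have $\abs{1-w_j}<1$. By~\eqref{eq:rescaled}, $F$ has $k$ zeros in $\abs\zeta<2$. Their discriminant is a holomorphic function of $\la$, equal to $c_k(1-w_j)^{k-1}+o(1)$ for a constant $c_k\ne0$. It is bounded away from $0$ on $\partial D_j$, uniformly in $j$, and its value at $\la=0$ tends to $0$. By the minimum principle it has an isolated zero in $D_j$. This is a non-persistent homoclinic tangency, contrary to our assumption.
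\end{proof}

The class of $s_0$ generates a dense subgroup of the compact group $\C^*/u_0^\Z$, so its large positive powers are dense too. Hence there are $n_j,l_j\to\infty$ with $s_0^{n_j}u_0^{l_j}\to\rho(0)$. Taking moduli and applying Lemma~\ref{lem:flat}, we get
\[
n_j\ln\abs{s_0}+l_j\ln\abs{u_0}\to\ln\abs{\rho(0)},\qquad n_jL(s)+l_jL(u)\to L(\rho).
\]
With $\nu=L(u)/\ln\abs{u_0}$, this gives
\[
n_j\big(L(s)-\nu\ln\abs{s_0}\big)\to L(\rho)-\nu\ln\abs{\rho(0)},
\]
so both sides vanish. The vanishing of the left side shows that $L(u)\ne0$, since otherwise $L(s)=0$ too. The vanishing of the right side shows that the foot of \emph{every} stable transversal satisfies
\begin{equation}\label{eq:field}
\alpha'(0)=V(\alpha(0)),\qquad\text{where } V(x)=x(\nu\ln\abs x+C),
\end{equation}
with a constant $C$ independent of $\Gamma$. Note that $V$ is Lipschitz near $x_*$.

To conclude, we show that~\eqref{eq:field} fails near the tangency. Fix $\Gamma$. As in~\eqref{eq:rescaled}, $u^l(\varphi-\gamma_l)/\alpha=\zeta^k-1+o(1)$. So $\Gamma_l$ meets $\Delta^u$ transversally at the $k$ points $y=y_*(\la)+r_l(\la)(\zeta+o(1))$, where $\zeta^k=1$, and this is uniform for $\la$ in a fixed disk. Choose two of these points and apply $T^{-1}$. We obtain two stable transversals, whose feet at $\la=0$ tend to $x_*$. The difference of the feet is
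\[
d_l(\la)=b(\la)\,r_l(\la)(1+o(1)),
\]
with $b$ a fixed unit. Therefore $L(d_l)=-\frac lkL(u)+O(1)$ is unbounded. But~\eqref{eq:field} gives $d_l'(0)=O(d_l(0))$. This contradiction proves the first half of the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:persistent}, part II: the converse}
For small $\e>0$, let $\Omega$ be the union of
\[
\Omega_0=\set{\abs x<1-\e,\ \abs y<1+\e}\quad\text{and}\quad\Omega_1=\set{\abs{x-1}<\e,\ \abs y<\e}.
\]
Given $c\in\C^*$, define
\begin{equation}\label{eq:example}
f_\la(x,y)=(u_\la x,s_\la y)\ \text{ on }\Omega_0,\qquad f_\la(1+\xi,y)=(\xi^2+cy,\,1+\xi)\ \text{ on }\Omega_1 .
\end{equation}
For $\la$ near $\lo$ this map is injective, and the orbit of $(1,0)$ is a persistent quadratic tangency. If $u$ and $s$ are constant, so is the family, and we are done.

Otherwise we are in case (ii) of \S\ref{subs:M}. Choose $c$ with $\chi_\lo(c)\ne1$. For $\la$ near $\lo$, the numbers $cs^nu^l$, $n,l\in\Z$, then stay at a definite distance from $1$.

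Any other homoclinic orbit visits $\Omega_1$ a finite number $r\ge2$ of times. Let $1+\xi_1,\dots,1+\xi_r$ be the abscissae of the visits, and let $n_i$ be the number of steps in $\Omega_0$ between visits $i$ and $i+1$. The orbit is a solution of
\[
\xi_i^2+a_i(1+\xi_{i-1})-b_i(1+\xi_{i+1})=0,\qquad1\le i\le r,
\]
where $a_i=cs^{n_{i-1}}$ and $b_i=u^{-n_i}$, except that $a_1=b_r=0$. A tangency along this orbit would give a non-zero solution of the linearized system.

By the choice of $c$, there is $\delta>0$, independent of $\e$ and of the orbit, such that $\abs{a_i-b_i}\ge\delta(\abs{a_i}+\abs{b_i})>0$. If $\e<\delta/2$, the equations give $\abs{\xi_i}^2\ge\frac\delta2(\abs{a_i}+\abs{b_i})$, hence $\abs{a_i}+\abs{b_i}<\abs{\xi_i}$. The linearized system has diagonal entries $2\xi_i$, so it is strictly diagonally dominant. Thus every other homoclinic orbit is transverse. \qed

\begin{rmk}\label{rmk:infinite}
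Replace $\xi^2$ by $\la\xi$ in~\eqref{eq:example}. Then a stable and an unstable disk coincide for $\la=0$ and are transverse for $\la\ne0$. All stable and unstable disks are pieces of lines, so there is no quadratic tangency. Thus Theorem~\ref{thm:main} does not extend to contacts of infinite order.
\end{rmk}

\section{Real-analytic families}\label{sec:real}

We now prove Theorem~\ref{thm:real}. Passing to an iterate, we assume $u,s>0$. We complexify the family near the compact sets under consideration. The form~\eqref{eq:basic} can be achieved by real coordinates over a complex neighborhood of the whole interval $[\la_-,\la_+]$. The functions $X_n$ and $Y_n$ are then real on real points.

Call a real tangency at $\la_1$ \emph{essential} if it is non-persistent in the complexified family, and the number of real zeros of its splitting function is different on the two sides of $\la_1$. A \emph{fold} is a real tangency with $k$ even and $\partial_\la\varphi\ne0$. When $\partial_\la\varphi\ne0$, the zero set of $\varphi$ is a graph $\la=\la_1+c(y-y_*)^k+\cdots$, so the tangency is essential exactly when it is a fold.

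In view of Proposition~\ref{prop:key}, the task is to find an essential tangency together with \emph{real} transversals of large slope.

\medskip\noindent\textbf{Step 1:} an essential tangency.
After iterating, we may write $\sigma^s_\la=\set0\times J_\la$ and $\sigma^u_\la=T(I_\la\times\set0)$, where $T=f^N$ and $I_\la,J_\la$ are segments in $\set{0<\abs t<1/2}$. The arcs meet with finite multiplicities, because if two analytic arcs share a subarc, one of them contains an endpoint of the other. Consider the compact set
\[
Z_n=\set{(\la,\xi,y):\ \xi\in I_\la,\ y\in J_\la,\ (X_n,y)\in\sigma^u_\la,\ T(\xi,Y_n)\in\sigma^s_\la},
\]
and let $Z_\infty$ be the set obtained by replacing $X_n$ and $Y_n$ by $0$. The fiber of $Z_\infty$ over $\la$ corresponds to the ordered pairs of points of $\sigma^s_\la\cap\sigma^u_\la$. These points are interior to both arcs.

Cover $Z_\infty$ by finitely many small boxes, each relatively compact in a box $D\times Q$ given by Lemma~\ref{lem:double} at a point of $Z_\infty$. For large $n$ they cover $Z_n$, and in each of them $Z_n$ is the set of real solutions of~\eqref{eq:double}. So $Z_n$ has finite fibers, and contains finitely many tangencies, all non-persistent.

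Over $\la_\pm$, Lemma~\ref{lem:double} shows that for large $n$ all solutions are simple. A pair of points of multiplicities $k,k'$ contributes at most $kk'$ real solutions. By complex conjugation, it contributes at least one if $kk'$ is odd. Thus $Z_n$ has at most $N_-^2$ points over $\la_-$, and at least $N_+^2$ over $\la_+$. The cardinality of the fiber must change across some parameter in $(\la_-,\la_+)$, so $Z_n$ contains an essential tangency.

\medskip\noindent\textbf{Step 2:} an essential tangency coexisting with a real transverse homoclinic point.
Put the essential tangency in standard position, at $\la=0$, with $x_*,y_*>0$. Let $I=[x_*-\delta,x_*+\delta]$ and $J=[y_*-\delta,y_*+\delta]$, with $\delta$ small. Choose $\e$ so small that for $\abs\la\le\e$ the functions $\psi(\la,\cdot)$ and $\varphi(\la,\cdot)$ do not vanish at the endpoints of $I$ and $J$, and have only simple zeros when $\la\ne0$.

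For small $\e$, the arcs $\set0\times J$ and $T(I\times\set0)$ satisfy the hypothesis of the theorem on $[-\e,\e]$, up to reversing the parameter. Step~1 gives an essential tangency at some $\la_1$, which is a real solution of
\[
\varphi(\la,y)=X_n,\qquad\psi(\la,\xi)=Y_n .
\]
By Lemma~\ref{lem:double}, $\la_1\ne0$. If $\varphi(\la_1,\cdot)$ vanishes in $J$, or $\psi(\la_1,\cdot)$ in $I$, there is a transverse homoclinic point at $\la_1$ and we are done.

Otherwise both functions are positive, since $X_n,Y_n>0$. Then $\varphi(0,y_*+\delta)>0$ and $\psi(0,x_*+\delta)>0$. For $\la=0$ and large $n$, the function $\varphi-X_n$ is negative for $y=y_*$ and positive for $y=y_*+\delta$. Likewise $\psi-Y_n$ is negative for $\xi=x_*$ and positive for $\xi=x_*+\delta$. By the Poincar\'e--Miranda theorem they have a common real zero, which is simple by Lemma~\ref{lem:double}. So in this case the parameter $0$ has the required property.

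\medskip
Shrink the parameter interval so that the transverse point persists. Changing $x$ into $-x$ if necessary, it gives at each parameter a real stable transversal $\Gamma$ with positive foot. Define the \emph{positive side} of an arc of $W^s(p)$ as the side which is sent to $\set{x>0}$ when the arc is iterated into $W^s_\loc(p)$. This is well defined because $u>0$. A real tangency is \emph{inward} if the unstable arc has points on the positive side of the stable arc, arbitrarily close to the tangency point.

\medskip\noindent\textbf{Step 3:} an inward essential tangency.
Put our essential tangency in standard position, at $\la=0$, and suppose that it is not inward. Then $\varphi(0,\cdot)\le0$ on $J$, and $\varphi<0$ at the endpoints of $J$ for $\abs\la\le\e$. For large $l$ and $\la=\pm\e$, the function $\varphi-\gamma_l$ has as many zeros in $J$ as $\varphi$. So $\Gamma_l$ and $\Delta^u$ have an essential tangency $(\la_1,y_1)$. By Lemma~\ref{lem:count} it is a fold, and $\la_1\ne0$. If it is inward, we are done.

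Assume that it is not. Since $\varphi(\la_1,y_1)=\gamma_l(\la_1,y_1)>0$, the function $\varphi(\la_1,\cdot)$ has two simple zeros at which its derivative has opposite signs. Applying $T^{-1}$, we see that $W^u_\loc(p)$ crosses a stable arc in both directions. So at $\la_1$ there is a real stable transversal $\Gamma^-=\set{x=\gamma^-}$ whose positive side is $\set{x<\gamma^-}$. As $u>0$, the positive side of $\Gamma^-_n$ is $\set{x<\gamma_n^-}$.

Put the fold in standard position, with splitting function $\widetilde\varphi$. On a small segment $\widetilde J$ around the tangency we have $\widetilde\varphi(\la_1,\cdot)\le0$ and $\partial_\la\widetilde\varphi\ne0$. So $\la\mapsto\max_{\widetilde J}\widetilde\varphi(\la,\cdot)$ changes sign at $\la_1$. For large $n$, the function $\la\mapsto\max_{\widetilde J}(\widetilde\varphi-\gamma_n^-)$ therefore vanishes at a nearby parameter, and the maximum is attained in the interior of $\widetilde J$. This gives a fold with $\widetilde\varphi\le\gamma_n^-$, which is inward.

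\medskip\noindent\textbf{Step 4:} conclusion.
Consider an inward essential tangency, at $\la=0$. Pass to the real coordinates~\eqref{eq:refined}, which does not affect positive sides, and put the tangency in standard position. The function $\varphi(0,\cdot)$ takes positive values arbitrarily close to $y_*$, and $\gamma_l>0$. So for $\la=0$, the disk $\Gamma_l$ meets $\Delta^u$ at real points tending to $(0,y_*)$. The proof of Lemma~\ref{lem:large} now yields a real stable transversal $\Gamma'$ to which Proposition~\ref{prop:key} applies.

For small $\e$ and large $n$, the numbers of real intersections of $\Gamma'_n$ and $\Delta^u$ at $\la=-\e$ and at $\la=\e$ are different. Hence these disks have a real tangency for some $\la\in(-\e,\e)$. By Proposition~\ref{prop:key} it is generic. \qed

\begin{thebibliography}{GTS}

\bibitem[BLS]{BLS} E.~Bedford, M.~Lyubich and J.~Smillie, Polynomial diffeomorphisms of $\C^2$. IV: The measure of maximal entropy and laminar currents. \emph{Invent. Math.} 112 (1993), 77--125.

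\bibitem[D]{D} R.~Dujardin, Degenerate homoclinic bifurcations in complex dimension 2. arXiv:2306.08160.

\bibitem[DL]{DL} R.~Dujardin and M.~Lyubich, Stability and bifurcations for dissipative polynomial automorphisms of $\C^2$. \emph{Invent. Math.} 200 (2015), 439--511.

\bibitem[GS]{GS} N.~K.~Gavrilov and L.~P.~Shil'nikov, On three-dimensional dynamical systems close to systems with a structurally unstable homoclinic curve, I and II. \emph{Math. USSR Sb.} 17 (1972), 467--485, and 19 (1973), 139--156.

\bibitem[GTS]{GTS} S.~Gonchenko, D.~Turaev and L.~Shil'nikov, Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps. \emph{Nonlinearity} 20 (2007), 241--275.

\bibitem[L]{L} S.~\L ojasiewicz, \emph{Ensembles semi-analytiques}. Lecture notes, IH\'ES, 1965.

\bibitem[PT]{PT} J.~Palis and F.~Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}. Cambridge University Press, 1993.

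\bibitem[R]{R} C.~Robinson, Bifurcation to infinitely many sinks. \emph{Comm. Math. Phys.} 90 (1983), 433--459.

\bibitem[T]{T} F.~Takens, Abundance of generic homoclinic tangencies in real-analytic families of diffeomorphisms. \emph{Bol. Soc. Brasil. Mat. (N.S.)} 22 (1992), 191--214.

\end{thebibliography}

\end{document}
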